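\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\colim}{colim}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
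\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\En}{\mathbb E_n}

\title{Thom ring spectra from slice categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antol\'{\i}n-Camarena and Barthel identified the $\En$-algebra maps out of a Thom spectrum with a space of $\En$-lifts, as a case of a theorem about colimits of lax $\cO$-monoidal functors. We prove both results without operadic Kan extensions, Day convolution or presheaf categories. The arrow category of $\cD$ exhibits $A\mapsto \cD_{/A}$ as a lax monoidal functor, and the multiplication on a colimit is obtained from it by passing to a left adjoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

A Thom spectrum is the colimit of a local system of invertible modules \cite{ABGHR}, so a map out of it is a cocone. Lewis showed that the Thom spectrum of an $n$-fold loop map is an $\En$-ring spectrum \cite[Chapter IX]{LMS}. Antol\'{\i}n-Camarena and Barthel \cite{ACB} then proved that ring maps out of it are the multiplicative cocones. This is the basis of their treatment of orientations, of versal algebras and of the Hopkins--Mahowald theorem.

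For ordinary categories the corresponding statement is an exercise. For $\infty$-categories the difficulty is to make the multiplication on a colimit coherent, and the proofs we know import this coherence from a general theory. The proof in \cite{ACB} uses the existence theorem for operadic left Kan extensions \cite[Theorem 3.1.2.3]{HA}. Ando, Blumberg and Gepner \cite{ABG} make the Thom spectrum functor monoidal by means of the symmetric monoidal presheaf functor from spaces to presentable $\infty$-categories; see also \cite[Section 7]{CCRY}. Given such a structure, a universal property follows by passing to the right adjoint, as is done motivically in \cite[Section 2]{Kaminski}.

The simplest previous proof known to us is that of Blans and Linskens \cite[Lemma 3.2]{BL}, which builds on \cite[Proposition 3.34]{LNP}; compare also \cite{NS}. They embed the target in a monoidal localization of its presheaf category, identify lax monoidal functors with algebras for Day convolution, and take the left adjoint of the diagonal. The coherence then resides in the construction and the universal property of Day convolution \cite{Glasman}, \cite[Section 2.2.6]{HA}.

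We show here that none of this machinery is needed. The slice categories that appear in the statement of the theorem already carry all of the coherence.

\subsection{Outline and main results}

Section \ref{sec:colim} proves the following result, which is \cite[Theorems 2.8 and 2.13]{ACB}. The precise version, Theorem \ref{thm:lax}, has a weaker hypothesis that also covers \cite[Lemma 3.2]{BL}.

\begin{thm*}
Let $\cO$ be an $\infty$-operad and let $F\colon\cC\to\cD$ be a lax $\cO$-monoidal functor, with $\cC$ small and $\cD$ $\cO$-monoidally cocomplete. The colimits of $F$, taken color by color, form an $\cO$-algebra $M$. For each $\cO$-algebra $A$ in $\cD$, the space of algebra maps $M\to A$ is naturally equivalent to the space of lax $\cO$-monoidal lifts of $F$ to $\cD_{/A}$.
\end{thm*}

In Section \ref{sec:thom} we specialize to modules and recover the main theorem of Antol\'{\i}n-Camarena and Barthel, \cite[Theorem 3.5]{ACB}; see Theorem \ref{thm:thom}.

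\begin{thm*}
Let $R$ be an $\mathbb E_{n+1}$-ring spectrum and $f\colon X\to\Pic(R)$ a map of $\En$-spaces. The Thom spectrum $Mf$ is an $\En$ $R$-algebra, and algebra maps $Mf\to A$ correspond naturally to $\En$-lifts of $f$ along $\Pic(R)_{\downarrow A}\to\Pic(R)$.
\end{thm*}

The idea is to construct the right adjoint first. A single coCartesian fibration, the target functor of the arrow category, makes $A\mapsto\cD_{/A}$ into a lax monoidal functor from $\cD$ to categories over $\cD$. Its left adjoint is the colimit, and the existence of a left adjoint can be checked one object at a time. From the theory of $\infty$-operads we use only the definitions and the fact that an $\cO$-monoidal $\infty$-category is an $\cO$-algebra in $\infty$-categories. We prove everything else, including what we need about monoidal slices.

The individual ingredients have precedents. Without monoidal structures, the adjunction between colimits and slices is classical; for the colimit as a functor of a varying diagram shape, see \cite{MG}. Monoidal slices are due to Lurie \cite[Section 2.2.2]{HA}, and their mapping property is \cite[Lemma 2.12]{ACB}. Ramzi \cite{Ramzi} uses the monoidal slice of $\Cat$ over $\cD$ in his monoidal Grothendieck construction, where he compares it with Day convolution. Passing to a left adjoint and then to algebras is also the last step in \cite{LNP,BL}, and our treatment of lax functors uses the free fibration construction of \cite{GHN}. What we add is the direct construction of the lax monoidal right adjoint, and the observation that it suffices for the whole theorem.

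\section{Colimits of monoidal diagrams}\label{sec:colim}

\subsection{The argument for ordinary categories}

We begin with the one-categorical picture, which serves only as a guide. Let $\cD$ be a cocomplete monoidal category whose tensor product preserves colimits in each variable. Diagrams in $\cD$ can be multiplied: the product of $u\colon I\to\cD$ and $v\colon J\to\cD$ is
\[
u\boxtimes v\colon I\times J\longrightarrow\cD,\qquad (i,j)\longmapsto u(i)\otimes v(j).
\]
An algebra for this product is a monoidal functor with target $\cD$.

Write $G(A)$ for the diagram $\cD_{/A}\to\cD$. A map of diagrams $u\to G(A)$ is a cocone on $u$ with vertex $A$. Tensoring arrows gives maps $G(A)\boxtimes G(B)\to G(A\otimes B)$, so $G$ is lax monoidal. Moreover,
\[
\mathrm{Hom}(u\boxtimes v,G(A))\cong\mathrm{Hom}(\colim u\otimes\colim v,A),
\]
and likewise for any number of factors. Thus $\colim$ is a monoidal left adjoint of $G$, and the induced adjunction between algebras is the desired universal property.

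The definition of $G$ involves no colimits. This is why it is easy to make coherent.

\subsection{Recollections on $\infty$-operads}

We use the definitions of \cite[Chapter 2]{HA} and fix an $\infty$-operad $\cO$. The objects of $\cO^\otimes$ are tuples of colors. An $\cO$-monoidal $\infty$-category is a coCartesian fibration $\cE^\otimes\to\cO^\otimes$ for which transport along inert maps gives equivalences $\cE_{(X_1,\dots,X_m)}\simeq\prod_i\cE_{X_i}$ of fibers \cite[Proposition 2.1.2.12]{HA}. We write $\alpha_!$ for transport along $\alpha$. An \emph{operation} is an active map whose target is a color.

A morphism or natural transformation is \emph{vertical} if it lies over identities of $\cO^\otimes$. We write $\Fun_\cO(T,\cE^\otimes)$ for the $\infty$-category of functors over $\cO^\otimes$ and vertical transformations. If $\cP$ is an $\infty$-operad over $\cO$, then $\Alg_{\cP/\cO}(\cE)$ is the full subcategory of $\Fun_\cO(\cP^\otimes,\cE^\otimes)$ on the functors that preserve inert maps. We call these \emph{lax $\cO$-monoidal}, and put $\Alg_{/\cO}(\cE)=\Alg_{\cO/\cO}(\cE)$. A functor between $\cO$-monoidal $\infty$-categories is \emph{$\cO$-monoidal} if it preserves all coCartesian maps.

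Choose a universe in which all the given $\infty$-categories are small. Let $\Cat$ be the $\infty$-category of $\infty$-categories in that universe, with its Cartesian symmetric monoidal structure $\Cat^\times$. The one result on $\infty$-operads that we quote is the following. For each $\infty$-operad $\cP$, straightening gives an equivalence
\begin{equation}\label{eq:straight}
\Alg_\cP(\Cat^\times)\simeq\Mon_\cP,
\end{equation}
where $\Mon_\cP$ consists of $\cP$-monoidal $\infty$-categories and $\cP$-monoidal functors. The structure maps of the algebra are the transport functors, and restriction along a map of $\infty$-operads corresponds to pullback. See \cite[Example 2.4.2.4, Proposition 2.4.2.5, Remark 2.4.2.6]{HA} and \cite[Theorem 3.2.0.1]{HTT}.

\begin{defn}\label{def:mult}
A lax $\cO$-monoidal functor $F\colon\cC^\otimes\to\cD^\otimes$ between $\cO$-monoidal $\infty$-categories \emph{has a multiplicative colimit} if the following conditions hold.
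\begin{enumerate}
\item For each color $X$, the functor $F_X\colon\cC_X\to\cD_X$ has a colimit cocone $\lambda_X$.
\item For each operation $\alpha\colon(X_1,\dots,X_m)\to Y$, the cocone $\alpha_!\circ\prod_i\lambda_{X_i}$ on $\alpha_!\circ\prod_iF_{X_i}$ is a colimit cocone.
\end{enumerate}
\end{defn}

Suppose that $\cC$ is small and that $\cD$ is $\cO$-monoidally cocomplete, meaning that each $\cD_X$ has small colimits and each operation preserves them in every variable separately. Then every $F$ has a multiplicative colimit, as one sees by computing the colimit over $\prod_i\cC_{X_i}$ one variable at a time. Only colimits of the shapes $\cC_X$ are used for this.

\subsection{The slice functor is lax monoidal}

For an $\cO$-monoidal $\infty$-category $\cE$, let
\[
\Ar_\cO(\cE)=\Fun(\Delta^1,\cE^\otimes)\times_{\Fun(\Delta^1,\cO^\otimes)}\cO^\otimes
\]
be the $\infty$-category of vertical arrows. The inclusion $\cO^\otimes\to\Fun(\Delta^1,\cO^\otimes)$ of the identity arrows is fully faithful. Mapping spaces are therefore computed as in the full arrow category:
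\begin{equation}\label{eq:arrow}
\Map(e\to A,\;e'\to A')\simeq\Map(e,e')\times_{\Map(e,A')}\Map(A,A').
\end{equation}
Given $F\in\Alg_{\cP/\cO}(\cE)$, pull the target functor back along $F$ to form
\[
\cE^\otimes_{/F}=\Ar_\cO(\cE)\times_{\cE^\otimes}\cP^\otimes .
\]
Its objects are the vertical arrows $e\to F(x)$. It has projections $s$ to $\cE^\otimes$ and $t$ to $\cP^\otimes$. When $F$ is an $\cO$-algebra, this is the slice of \cite[Section 2.2.2]{HA}. By construction, for functors $v\colon T\to\cE^\otimes$ and $w\colon T\to\cP^\otimes$ that agree over $\cO^\otimes$,
\begin{equation}\label{eq:lifts}
\{\text{lifts of $(v,w)$ to }\cE^\otimes_{/F}\}\simeq\Map_{\Fun_\cO(T,\cE^\otimes)}(v,Fw).
\end{equation}

\begin{lemma}\label{lem:slice}
The functor $t\colon\cE^\otimes_{/F}\to\cP^\otimes$ is a $\cP$-monoidal $\infty$-category. A map is $t$-coCartesian exactly when its image under $s$ is coCartesian over $\cO^\otimes$. Transport along a map $x\to x'$ lying over $\alpha$ sends $e\to F(x)$ to the induced arrow $\alpha_!e\to F(x')$.
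\end{lemma}

\begin{proof}
By pullback, it suffices to treat $F=\id_\cE$. Take a vertical arrow $e\to A$ and a map $A\to A'$ over $\alpha$. Their composite factors as $e\to\alpha_!e\to A'$, with the first map coCartesian and the second vertical. We claim that the resulting square is a $t$-coCartesian map. For any vertical arrow $e''\to A''$, consider
\[
\xymatrix{
\Map(\alpha_!e,e'')\ar[r]\ar[d]&\Map(e,e'')\ar[d]\\
\Map(\alpha_!e,A'')\ar[r]&\Map(e,A'').}
\]
Since $e\to\alpha_!e$ is coCartesian, both rows are base changes of the same map between mapping spaces of $\cO^\otimes$. So this square is a pullback. By \eqref{eq:arrow}, this proves the claim, and the uniqueness of coCartesian lifts gives the stated criterion.

The fiber of $t$ over $A=(A_1,\dots,A_m)\in\cE_X$ is $(\cE_X)_{/A}$. Transport along inert maps identifies it with $\prod_i(\cE_{X_i})_{/A_i}$, as required.
\end{proof}

\begin{rmk}\label{rmk:auto}
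By the lemma, a map in $\cE^\otimes_{/F}$ is inert exactly when its images under $s$ and $t$ are inert. If $\cP$ is $\cO$-monoidal, then so is $\cE_{/F}$, and the same criterion holds for maps that are coCartesian over $\cO^\otimes$. Hence every lift in \eqref{eq:lifts} is lax $\cO$-monoidal if $v$ and $w$ are, and is $\cO$-monoidal if $v$ and $w$ are.
\end{rmk}

Now fix an $\cO$-monoidal $\infty$-category $\cD$. By \eqref{eq:straight} it is an $\cO$-algebra in the $\cO$-monoidal $\infty$-category $\Cat^\times\times_{\mathrm{Fin}_*}\cO^\otimes$, so we can form the slice
\[
\Diag^\otimes=(\Cat^\times\times_{\mathrm{Fin}_*}\cO^\otimes)_{/\cD}.
\]
By Lemma \ref{lem:slice}, this is $\cO$-monoidal. Its fiber over a color $X$ is $\Cat_{/\cD_X}$, and an operation $\alpha$ takes diagrams $u_i\colon I_i\to\cD_{X_i}$ to the diagram $\alpha_!\circ\prod_iu_i$. A $\cP$-algebra in $\Diag$ is a $\cP$-algebra in $\Cat$ with a map to the restriction of $\cD$, by the definition of the slice and Remark \ref{rmk:auto}. So \eqref{eq:straight} gives equivalences, compatible with restriction in $\cP$,
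\begin{equation}\label{eq:diag}
\Alg_{\cP/\cO}(\Diag)\simeq(\Mon_\cP)_{/\,\cP^\otimes\times_{\cO^\otimes}\cD^\otimes}.
\end{equation}

The following definition is the main point of the proof. Lemma \ref{lem:slice}, applied to $\id_\cD$, says that
\[
(t,s)\colon\Ar_\cO(\cD)\longrightarrow\cD^\otimes\times_{\cO^\otimes}\cD^\otimes
\]
is a $\cD$-monoidal functor between $\cD$-monoidal $\infty$-categories.

\begin{defn}
The \emph{slice functor} $G\colon\cD^\otimes\to\Diag^\otimes$ is the lax $\cO$-monoidal functor that corresponds to $(t,s)$ under \eqref{eq:diag}, with $\cP=\cD$.
\end{defn}

Restricting $G$ amounts to pulling back $t$. This gives three descriptions.
\begin{enumerate}
\item[(a)] Over a color $Y$, the functor $G$ sends $A$ to $(\cD_Y)_{/A}\to\cD_Y$, and morphisms act by postcomposition. So for a diagram $v$ in $\cD_Y$, the functor $\Map_{\Cat_{/\cD_Y}}(v,G(-))$ is the functor of cocones on $v$.
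\item[(b)] Let $(N_1,\dots,N_m)\to N'$ be coCartesian over an operation $\alpha$. Its image under $G$ is given by the functor $\prod_i(\cD_{X_i})_{/N_i}\to(\cD_Y)_{/N'}$ that applies $\alpha_!$ to arrows.
\item[(c)] For an $\cO$-algebra $A$, the algebra $G\circ A$ corresponds to $s\colon\cD^\otimes_{/A}\to\cD^\otimes$. This is natural in $A$, with algebra maps acting by postcomposition, as one sees by pulling $t$ back along the evaluation functor $\Alg_{/\cO}(\cD)\times\cO^\otimes\to\cD^\otimes$.
\end{enumerate}

\subsection{The algebra structure on a colimit}

We first treat $\cO$-monoidal functors, which is enough for Thom spectra.

\begin{prop}\label{prop:strong}
Let $u\colon\cI^\otimes\to\cD^\otimes$ be an $\cO$-monoidal functor that has a multiplicative colimit. There is an $\cO$-algebra $M$ in $\cD$ with $M(X)\simeq\colim u_X$ for every color $X$, and an equivalence, natural in the $\cO$-algebra $A$,
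\[
\Map_{\Alg_{/\cO}(\cD)}(M,A)\simeq\{\text{$\cO$-monoidal lifts of $u$ to }\cD^\otimes_{/A}\}.
\]
\end{prop}

\begin{proof}
Let $\Phi\colon\cO^\otimes\to\Diag^\otimes$ be the algebra that corresponds to $u$ under \eqref{eq:diag}. Call a vertical map $\lambda\colon\Phi(X)\to G(N)$ \emph{universal} if
\begin{equation}\label{eq:univ}
\Map_{\cD^\otimes}(N,A)\longrightarrow\Map_{\Diag^\otimes}(\Phi(X),G(A)),\qquad g\longmapsto G(g)\circ\lambda,
\end{equation}
is an equivalence for every object $A$ of $\cD^\otimes$.

\emph{Step 1: universal maps exist.}
For $X=(X_1,\dots,X_m)$, put $N=(\colim u_{X_i})_i$. By (a), the colimit cocones $\lambda_i$ define a vertical map $\lambda\colon\Phi(X)\to G(N)$. If $A$ lies over $Y$, then \eqref{eq:univ} is a map over $\Map_{\cO^\otimes}(X,Y)$, so we may check that it is an equivalence on the fiber over each $\alpha\colon X\to Y$. There it is the map
\[
\Map_{\cD_Y}(\alpha_!N,A)\longrightarrow\Map_{\Diag_Y}(\alpha_!\Phi(X),G(A))
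\]
induced by the vertical map $\lambda_\alpha\colon\alpha_!\Phi(X)\to G(\alpha_!N)$ through which the composite $\Phi(X)\to G(N)\to G(\alpha_!N)$ factors.

Since $G$ preserves inert maps, this map is a product over the colors of $Y$, so we may assume that $Y$ is a color. The inert part of $\alpha$ just discards some of the $\lambda_i$, so we may also assume that $\alpha$ is an operation. By (b), $\lambda_\alpha$ is then the cocone $\alpha_!\circ\prod_i\lambda_i$. It is a colimit cocone by hypothesis, and by (a) this is exactly the assertion to be checked.

\emph{Step 2: they assemble into a section.}
Let
\[
\cZ=\cO^\otimes\times_{\Diag^\otimes}\Ar_\cO(\Diag)\times_{\Diag^\otimes}\cD^\otimes
\]
be the $\infty$-category of vertical arrows $\Phi(Y)\to G(A)$, with projection $\pi\colon\cZ\to\cO^\otimes$. For a universal $\lambda\colon\Phi(X)\to G(N)$ and any $\mu\colon\Phi(Y)\to G(A)$ in $\cZ$, formula \eqref{eq:arrow} gives
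\[
\Map_\cZ(\lambda,\mu)\simeq\Map(X,Y)\times_{\Map(\Phi(X),G(A))}\Map(N,A)\simeq\Map(X,Y).
\]
So $\pi$ has a left adjoint $\sigma$ whose unit is an equivalence and whose values are the universal maps. We may therefore regard $\sigma$ as a section of $\pi$. For any section $\tau$, the adjunction gives $\Map(\sigma,\tau)\simeq\Map(\id,\pi\tau)$ in the respective functor categories. Taking the fiber over the identity transformation shows that $\sigma$ is an initial section.

A section of $\pi$ is a section $A$ of $\cD^\otimes\to\cO^\otimes$ together with a vertical transformation $\Phi\to GA$. Write $\sigma=(M,\eta)$. Its initiality says that $\eta$ induces equivalences
\begin{equation}\label{eq:sections}
\Map_{\Fun_\cO(\cO^\otimes,\cD^\otimes)}(M,A)\simeq\Map_{\Fun_\cO(\cO^\otimes,\Diag^\otimes)}(\Phi,GA).
\end{equation}

\emph{Step 3: this section is an algebra.}
Let $\rho\colon X\to X'$ be inert, and let $A\in\cD^\otimes$ lie over $Y$. By the naturality and universality of $\eta$, precomposition with $M(\rho)$ on $\Map(-,A)$ is identified with precomposition with $\Phi(\rho)$ on $\Map(-,G(A))$. The latter is a base change of $\Map(X',Y)\to\Map(X,Y)$, because $\Phi(\rho)$ is coCartesian. Hence $M(\rho)$ is coCartesian.

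Finally, if $A$ is an algebra, then \eqref{eq:diag} and (c) identify the right side of \eqref{eq:sections} with the space of $\cO$-monoidal functors $\cI^\otimes\to\cD^\otimes_{/A}$ over $\cD^\otimes$.
\end{proof}

A lax functor has the same cocones as the $\cO$-monoidal functor given by its slice. This yields the general statement.

\begin{thm}\label{thm:lax}
Let $p\colon\cC^\otimes\to\cO^\otimes$ be an $\cO$-monoidal $\infty$-category, and let $F\colon\cC^\otimes\to\cD^\otimes$ be a lax $\cO$-monoidal functor that has a multiplicative colimit. There is an $\cO$-algebra $M$ in $\cD$ with $M(X)\simeq\colim F_X$ for every color $X$, and there are equivalences, natural in the $\cO$-algebra $A$,
\begin{align*}
\Map_{\Alg_{/\cO}(\cD)}(M,A)&\simeq\Map_{\Alg_{\cC/\cO}(\cD)}(F,Ap)\\
&\simeq\{\text{lax $\cO$-monoidal lifts of $F$ to }\cD^\otimes_{/A}\}.
\end{align*}
In particular, if $\cC$ is small and $\cD$ is $\cO$-monoidally cocomplete, then $F\mapsto M$ is a left adjoint of $p^*\colon\Alg_{/\cO}(\cD)\to\Alg_{\cC/\cO}(\cD)$.
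\end{thm}

\begin{proof}
The second equivalence is \eqref{eq:lifts}, in view of Remark \ref{rmk:auto}. For the first, put $\cI^\otimes=\cD^\otimes_{/F}$. By the same remark, $s\colon\cI^\otimes\to\cD^\otimes$ is $\cO$-monoidal.

Define $j\colon\cC^\otimes\to\cI^\otimes$ by $c\mapsto\id_{F(c)}$, so that $tj=\id$ and $sj=F$. Precomposing arrows with $\max\colon\Delta^1\times\Delta^1\to\Delta^1$ gives a vertical transformation $\nu\colon\id\to jt$, whose component at $d\to F(c)$ is the evident map to $\id_{F(c)}$. Both $t\nu$ and $\nu j$ are identities. Thus $t$ is left adjoint to $j$ over $\cO^\otimes$, and $j^*$ is left adjoint to $t^*$ on $\Fun_\cO(-,\cD^\otimes)$.

In particular, each $j_X\colon\cC_X\to\cI_X$ is a right adjoint, and so is any finite product of these functors. Right adjoints are cofinal. Hence a colimit cocone on $F_X$ extends to a colimit cocone on $s_X$, and condition (2) of Definition \ref{def:mult} passes from $F$ to $s$. Let $M$ be the algebra that Proposition \ref{prop:strong} associates with $s$. Then $M(X)\simeq\colim s_X\simeq\colim F_X$, and
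\[
\Map_{\Alg_{/\cO}(\cD)}(M,A)\simeq\Map_{\Fun_\cO(\cI^\otimes,\cD^\otimes)}(s,Apt)\simeq\Map_{\Fun_\cO(\cC^\otimes,\cD^\otimes)}(F,Ap).
\]
The first equivalence here combines the proposition with \eqref{eq:lifts} and Remark \ref{rmk:auto}. The second is the adjunction between $j^*$ and $t^*$.
\end{proof}

\begin{rmk}
The identity of $M$ corresponds to a transformation $F\to Mp$. Over a color $X$ this is the restriction of $\eta_X$ along $j_X$, so it is the colimit cocone of $F_X$. The universal property determines $M$ by the Yoneda lemma. Consequently $M$ agrees with the algebras constructed in \cite{ACB} and \cite{BL}.
\end{rmk}

\section{Algebra maps out of a Thom spectrum}\label{sec:thom}

We adopt the setting of \cite[Section 3]{ACB}. Let $0\le n\le\infty$ and let $R$ be an $\mathbb E_{n+1}$-ring spectrum. Then $\Mod_R$ is an $\En$-monoidally cocomplete $\infty$-category, and we write $\Alg_R^{\En}$ for its $\En$-algebras. We regard an $\En$-space as an $\En$-monoidal $\infty$-category whose fibers are $\infty$-groupoids. The invertible modules and their equivalences form an $\En$-space $\Pic(R)$, with an $\En$-monoidal inclusion $\iota\colon\Pic(R)\to\Mod_R$. The Thom spectrum of $f\colon X\to\Pic(R)$ is $Mf=\colim(\iota f)$.

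For $A\in\Alg_R^{\En}$, form the pullback of $\En$-monoidal $\infty$-categories
\[
\Pic(R)_{\downarrow A}=\Pic(R)\times_{\Mod_R}(\Mod_R)_{/A}.
\]
This is an $\En$-space, since its underlying $\infty$-category is a right fibration over the space $\Pic(R)$.

\begin{thm}\label{thm:thom}
For every map of $\En$-spaces $f\colon X\to\Pic(R)$, the Thom spectrum $Mf$ has the structure of an $\En$ $R$-algebra such that, naturally in $A\in\Alg_R^{\En}$, the space $\Map_{\Alg_R^{\En}}(Mf,A)$ is equivalent to the space of $\En$-lifts in the diagram
\[
\xymatrix{&\Pic(R)_{\downarrow A}\ar[d]\\ X\ar[r]_-{f}\ar@{-->}[ur]&\Pic(R).}
\]
This property characterizes the algebra $Mf$.
\end{thm}

\begin{proof}
The functor $\iota f$ is $\En$-monoidal, and it has a multiplicative colimit because $X$ is small. Proposition \ref{prop:strong} makes $Mf$ into an algebra that corepresents the $\En$-monoidal lifts of $\iota f$ to $(\Mod_R)_{/A}$. By the universal property of the pullback, these are the $\En$-lifts of $f$ to $\Pic(R)_{\downarrow A}$. The last assertion is the Yoneda lemma.
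\end{proof}

\begin{rmk}
No connectivity or grouplikeness assumption on $X$ was used. Nor was invertibility: the proof applies to any $\En$-space with an $\En$-monoidal functor to $\Mod_R$ in place of $\Pic(R)$, for example to $BGL_1R$.
\end{rmk}

\end{document}
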